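# The Blume-Emery-Griffiths Spin Glass at Strong Repulsion: One-Step Phase and Discontinuous Glass Transitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the mean field Blume-Emery-Griffiths spin glass with strongly repulsive biquadratic coupling has an equilibrium phase with exactly one step of replica symmetry breaking. At small density $d$ this phase extends from $T_g\sim\sqrt{d/(4\ln(1/d))}$ down to $T_G\sim c\,d^{5/8}$, with $c$ explicit, where infinitely many steps set in. For every coupling we determine where the continuous glass line ends. On two sub-lattices we find the exact glass temperature, and show that for $K\le-5$ part of the antiquadrupolar glass boundary is discontinuous and differs from the replica symmetric line.

## I. Introduction

A lattice gas whose particles carry randomly coupled spins is a simple setting in which freezing competes with changes of density. Its mean field form is the disordered Blume-Emery-Griffiths model,

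$$
\mathcal H=-\sum_{i<j}J_{ij}S_iS_jn_in_j-\frac KN\sum_{i<j}n_in_j-\mu\sum_in_i , \tag{1}
$$

where $S_i=\pm1$ and $n_i=0,1$. We take independent centered Gaussian couplings of variance $1/N$.

Sellitto, Nicodemi and Arenzon [1] computed the replica symmetric phase diagram. They obtained a continuous transition at $T=d$, with $d$ the density, ending at a tricritical point. On two sub-lattices they obtained a continuous transition from an antiquadrupolar ($AQ$) phase to an antiquadrupolar glass ($AG$) at $T^2=d_Ad_B$. They also conjectured a transition between one step of replica symmetry breaking (1RSB) and infinitely many steps. Crisanti and Leuzzi [2] later solved (1) in the full Parisi scheme. They concluded that the glass always has infinitely many steps, and reported no $p$-spin-like transition for any choice of parameters.

On the rigorous side, Panchenko [3] proved the Parisi formula at fixed density and a criterion for the paramagnet. He observed numerically that the criterion is stricter than $T\ge d$ at $d=0.05$. A matching threshold, near $0.09$, was found numerically in sparse matrix estimation [4]. One-step phases were predicted by the replica method for the related problem with spins $0,1$ [5]. Zhou [6] proved Gardner's sequence of transitions [7] for Ising $p$-spin models with $p\ge3$. Recent work also treats the free energy of non-convex models [8].

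Here we show that the picture of [2] fails at strong repulsion. Our main result, Theorem 3, proves the sequence paramagnet, 1RSB, infinite RSB for the two-body Hamiltonian (1), with sharp asymptotics for both temperatures. The transition conjectured in [1] therefore exists, although we find it away from the first order line where it was expected. Theorem 2 gives the exact extent of the continuous line for every $K$. Theorem 4 corrects the $AQ$-$AG$ line.

## II. The phase diagram

Write $\beta=1/T$, $\kappa=\beta^2/2+\beta K$ and $h(d)=-d\ln d-(1-d)\ln(1-d)$. For a standard Gaussian $z$, set

$$
\psi_d(t)=\mathbb E\,(1+dW)\ln(1+dW),\qquad W=e^{-t/2}\cosh(\sqrt t\,z)-1 .
$$

Let $\sigma$ equal $\pm1$ with probability $d/2$ each, and $0$ otherwise. The mutual information between $\sigma$ and $\sqrt t\sigma+z$ is $dt/2-\psi_d(t)$. Bounding it by the Gaussian capacity and by the entropy of $\sigma$ gives

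$$
\psi_d(t)\ge\tfrac12[dt-\ln(1+dt)],\qquad \psi_d(t)\ge \tfrac12dt-d\ln(2e/d). \tag{2}
$$

### A. Single lattice

#### 1. The variational problem

Let $\nu$ be a probability measure on $[0,\bar t]$, and put $\zeta(t)=\nu([0,t])$. The point $t$ represents the overlap $T^2t$. With $\Phi_j=\partial_x^j\Phi$, let

$$
\partial_t\Phi+\tfrac12(\Phi_2+\zeta\Phi_1^2)=0,\qquad \Phi(\bar t,x)=\ln(1+e^{\lambda-\bar t/2}\cosh x).
$$

The theorem of [3], with $\bar t=\beta^2d$ and a shift of $\lambda$, gives

$$
\lim N^{-1}\mathbb E\ln Z=\ln2+\max_dF(d),\qquad F=F_0-\Delta,\qquad F_0=h(d)+\tfrac12\kappa d^2+\beta\mu d,
$$

$$
h(d)-\Delta(T,d)=\min_{\nu,\lambda}\Big[\Phi(0,0)-\lambda d+\frac{T^2}4\int t^2d\nu\Big]. \tag{3}
$$

The $K$ term depends only on the density, so it enters only through $F_0$. The maximizers of $F$ are the equilibrium densities. A density is *paramagnetic* if $\Delta=0$ and *glassy* if $\Delta>0$. Statements about replica symmetry breaking refer to the minimizer $\nu$ of (3).

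We use the standard calculus of the Parisi functional [9,10], which applies to this smooth convex boundary condition. The $\Phi_j$, $j\ge1$, are bounded and continuous in $(t,x,\nu,\lambda)$, and $\Phi_2>0$. With $B$ a Brownian motion,

$$
\Phi(0,0)=\max_u\mathbb E\Big[\Phi\Big(\bar t,B_{\bar t}+\int\zeta u\,dt\Big)-\tfrac12\int\zeta u^2dt\Big].
$$

The maximum over adapted controls is attained at the martingale $u_t=\Phi_1(t,X_t)$, where $dX=\zeta\Phi_1dt+dB$ and $X_0=0$. Define

$$
\Gamma(t)=\mathbb E\,\Phi_1(t,X_t)^2,\qquad V(t)=\int_0^t[\Gamma(s)-T^2s]\,ds .
$$

Then $\Gamma(0)=0$ and $\Gamma'=\mathbb E\Phi_2^2$.

The boundary condition is strictly convex in $(x,\lambda)$, so (3) is convex in $(\nu,\lambda)$. If there were two minimizers, the optimal control at their midpoint would force equal values of $\lambda$, and $\int(\zeta-\tilde\zeta)u\,dt=0$ almost surely. Itô's isometry then gives $\zeta=\tilde\zeta$. So the minimizer is unique. By compactness it depends continuously on $(T,d)$, and so does $V$ in the $C^2$ norm.

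The first variation in $\nu$ is $-\frac12\int V\,d(\delta\nu)$. Thus $(\nu,\lambda)$ is the minimizer if and only if

$$
\mathbb E\,\partial_\lambda\Phi(\bar t,X_{\bar t})=d\quad\text{and}\quad \operatorname{supp}\nu\subset\operatorname{argmax}V. \tag{4}
$$

At $t=\bar t$ we have $\Phi_1^2<\partial_\lambda\Phi$. Hence $\Gamma<d$, and $V$ decreases beyond $\beta^2d$. We may therefore take $\bar t$ large and independent of $d$. Then (3) is a minimum of affine functions of $d$ with a unique minimizer, so

$$
h-\Delta\ \text{ is concave in } d\text{ and is }C^1\text{ in }(T,d). \tag{5}
$$

#### 2. The glass temperature

For $\nu=\delta_0$, Girsanov's formula gives $V=2\psi_d-T^2t^2/2$. So (4) reproduces Panchenko's criterion:

$$
\Delta=0\iff T\ge T_g(d):=\sup_{t>0}\frac{2\sqrt{\psi_d(t)}}t .
$$

**Theorem 1.** *The function $T_g$ is continuous and strictly increasing, with $d\le T_g(d)\le\sqrt d$. There is a threshold $d_*\in(1/20,1/3]$ such that $T_g(d)=d$ exactly when $d\ge d_*$.*

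*As $T\uparrow T_g(d)$, the support of $\nu$ shrinks to $\{0\}$ if $d>d_*$. If $d<d_*$ the overlap jumps: for some fixed $\delta>0$, the support avoids $(0,\delta]$ and contains a larger point.*

*Proof.* The first bound in (2) gives $T_g\ge d$.

Let $d\ge1/3$. Comparing Taylor coefficients shows that $\mathbb Ee^{x\sigma}\le e^{dx^2/2}$; this sub-Gaussian property is also used in [11]. By the entropy inequality, the squared posterior mean of $\sigma$ is at most $2d$ times the relative entropy of the posterior to the prior. Averaging gives $2\psi_d'=\Gamma\le d^2t-2d\psi_d$. Hence $\psi_d<d^2t^2/4$ for $t>0$, and $T_g=d$.

Next, Taylor's formula gives

$$
\psi_d(t)=d^2\int_0^1(1-s)\,\mathbb E\frac{W^2}{1+sdW}\,ds. \tag{6}
$$

Thus $\psi_d/d$ is nondecreasing in $d$, and $\psi_d/d^2$ is convex in $d$. Taking suprema, $T_g^2/d$ is nondecreasing, hence at most $1$. Also $T_g^2/d^2$ is convex, at least $1$, and equal to $1$ on $[1/3,1]$. It is therefore continuous and equals $1$ precisely on an interval $[d_*,1]$.

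The second bound in (2), at $t=4\ln(2e/d)$, gives $T_g^2\ge d/(4\ln(2e/d))$. This exceeds $d^2$ at $d=1/20$.

For $d>d_*$, convexity between $d_*$ and $1$ gives $\psi_d<d^2t^2/4$ for all $t>0$. At $T_g$ the only maximum of $V$ is then $0$, and the support shrinks to it. For $d<d_*$ we have $V''(0)=d^2-T_g^2<0$ at $T_g$. Nearby $V$ has no maximum in $(0,\delta]$, while $\nu\ne\delta_0$ below $T_g$. ∎

#### 3. The transition line for arbitrary $K$

For $0<T<1$, let $d_g(T)$ be the inverse of $T_g$, and define

$$
\mu_g(T)=T\ln\frac{d_g}{1-d_g}-\Big(K+\frac1{2T}\Big)d_g,
$$

$$
K_e(T)=-\frac1{2T}+\begin{cases}\dfrac1{1-T},&T\le\frac12,\\[2mm] \dfrac{T}{T-1/2}\ln\dfrac T{1-T},&T>\frac12.\end{cases}
$$

The function $K_e$ increases continuously from $-\infty$ to $\infty$.

**Theorem 2.** *(a) If $K<K_e(T)$, all equilibrium densities are paramagnetic for $\mu\le\mu_g(T)$ and glassy for $\mu>\mu_g(T)$. At $\mu_g$ the equilibrium density is unique and equals $d_g(T)$.*

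*(b) If $K>K_e(T)$ and $T\ge d_*$, then $d_g(T)=T$ is never an equilibrium density. The glass is entered through a jump of density.*

*Proof.* We use Comets's comparison with the spherical model [12]. Rotate all configurations of density $d$ by one Haar distributed matrix. Rotational invariance and Jensen's inequality give $\beta^2d^2/4-\Delta\le f_s(\beta d)$, where $f_s$ is the spherical pressure [13]:

$$
f_s(b)=b^2/4\quad(b\le1),\qquad f_s(b)=b-\tfrac34-\tfrac12\ln b\quad(b\ge1).
$$

Thus $F\le\bar F:=h+\beta Kd^2/2+\beta\mu d+f_s(\beta d)$, and $F=\bar F=F_0$ on $[0,d_g]$. The value $\mu_g$ is the one for which $F_0'(d_g)=0$.

Suppose $T\le1/2$. Then

$$
\bar F''=\beta K+\tfrac12\min(\beta^2,d^{-2})-\frac1{d(1-d)}
$$

increases up to $d=T$ and decreases afterwards. Its maximum is $\beta(K-K_e)$. If $K<K_e$, then $\bar F$ is strictly concave, so $d_g$ is the unique maximizer of $F$ at $\mu_g$. If $K>K_e$ and $d_g=T$, then $F''(T-)>0$. Since $F$ is $C^1$, the point $T$ cannot be a maximizer.

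Suppose $T>1/2$, so that $d_g=T$. At $\mu_g$, up to a constant,

$$
F_0=h(d)+\tfrac\kappa2(d-\tfrac12)^2+bd,\qquad b=\beta(T-\tfrac12)(K_e-K).
$$

This is a Curie-Weiss pressure in the field $b$. For $b>0$ its unique maximizer is its unique critical point in $(1/2,1)$, namely $T$. That point also maximizes $F\le F_0$. For $b<0$ we have $F(1-T)>F(T)$, and at other values of $\mu$ we have $F'(T)\neq0$.

Finally, maximizers are nondecreasing in $\mu$, and $F'(d_g)>0$ for $\mu>\mu_g$. This completes both parts. ∎

The continuous line $T=d$ is therefore exact down to $\max(K_e^{-1}(K),d_*)$ and no further. Put $K_*=K_e(d_*)$, so that $-9<K_*\le0$. There are three regimes.

- For $K>1$ the line ends at a critical endpoint, where a paramagnet of density $1-T$ coexists with it.
- For $K_*<K\le1$ it ends at the tricritical point given in [1,2].
- For $K<K_*$ that tricritical point lies at a glassy density, so it is not on the phase boundary. For $K_e^{-1}(K)<T<d_*$ the boundary is the new line $\mu_g(T)$. There the overlap jumps, while by (5) the density and the entropy are continuous.

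#### 4. The one-step phase

**Theorem 3.** *For every sufficiently small $d$ there is $T_G(d)\in(0,T_g(d))$ with the following properties.*

*(a) For $T_G\le T<T_g$, the minimizer is $\nu=m\delta_0+(1-m)\delta_r$ with $0<m<1$ and $r>0$.*

*(b) For all $T$ in an interval immediately below $T_G$, its support is $\{0\}\cup[r_1,r_2]$ with $0<r_1<r_2$.*

*(c) As $d\to0$,*

$$
T_g\sim\sqrt{\frac d{4\ln(1/d)}},\qquad T_G\sim c\,d^{5/8},\qquad c=\frac1{6\sqrt{2\pi}\,(2e^3)^{1/8}} .
$$

*Uniformly in the range (a), the overlap satisfies $T^2r\sim d$, and $m\sim T/T_g$.*

The proof is in the Appendix.

**Corollary.** *For every sufficiently negative $K$, the $(T,\mu)$ plane of (1) contains open regions of both types (a) and (b). Both transitions occur with continuous density.*

*Proof.* Fix a small $d$ and take $K<-1/T_G(d)$. For $T>T_G/2$ we have $\kappa<0$, so $F$ is strictly concave by (5). The equilibrium density is then unique, is continuous in $(T,\mu)$, and takes every value in $(0,1)$ as $\mu$ varies. Both regions have interior in the $(T,d)$ plane, by (c) and the end of the Appendix. ∎

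### B. Two sub-lattices

As in [1], take sub-lattices $A$ and $B$ of $N$ sites each, and keep only the terms of (1) that couple $A$ to $B$, together with the chemical potential.

First fix the densities $d_A,d_B\in(0,1)$. Put $L=Z/\mathbb EZ$ and $\Delta_N=-N^{-1}\mathbb E\ln L$. For two replicas of the spins $\sigma_i=S_in_i$, let $Q_A,Q_B$ be the sub-lattice overlaps and let $Q=Q_AQ_B$. Define

$$
T_g(d_A,d_B)^2=\sup_{r>0}\inf_{s>0}\frac{2[\psi_{d_A}(r)+\psi_{d_B}(s)]}{rs}. \tag{7}
$$

By (6), $\psi_{d'}/\psi_d\to1$ uniformly as $d'\to d$, so (7) is continuous.

At fixed $\mu$, the pressure is $2\ln2+\max(F_0-\Delta_N)+o(1)$, where now

$$
F_0=h(d_A)+h(d_B)+\kappa d_Ad_B+\beta\mu(d_A+d_B).
$$

The non-glassy solutions of [1] are the critical points of $F_0$.

**Theorem 4.** *(a) $\Delta_N\to0$ if $T\ge T_g(d_A,d_B)$, and $\liminf\Delta_N>0$ otherwise. For $T>T_g$, $Q\to0$ in probability.*

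*(b) $T_g^2\ge d_Ad_B$. Equality holds if both densities are at least $d_*$. The inequality is strict if one of them is at most $1/35$.*

*(c) If $T_g^2>d_Ad_B$, the transition is discontinuous. Precisely, there is $\delta>0$ such that $\limsup_N\mathbb E\langle\mathbf 1\{|Q|>\delta\}\rangle>0$ at temperatures arbitrarily close below $T_g$.*

*(d) For every $K\le-5$, the $AQ$ phase has a boundary point with $T=T_g(d_A,d_B)>\sqrt{d_Ad_B}$.*

*Proof.* (a) We compare with a planted model, as is done for spiked tensors in [14]. Under $\tilde{\mathbb P}=L\,\mathbb P$, the couplings are shifted by $\beta\sigma_i^{*A}\sigma_j^{*B}/N$ for a uniform configuration $\sigma^*$. Miolane's Theorem 1 [15] states that $D_N=N^{-1}\tilde{\mathbb E}\ln L$ converges to

$$
D=\sup_{r\ge0}\inf_{s\ge0}\big[\psi_{d_A}(r)+\psi_{d_B}(s)-T^2rs/2\big].
$$

His spins are independent. Fixing the particle numbers changes $o(N)$ of them, and hence changes $D_N$ by $o(1)$, by Gaussian interpolation. The same argument makes $\Delta_N$ equicontinuous in the densities. Comparison with (7), and continuity in $T$, show that $D=0$ exactly when $T\ge T_g$.

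The convex function $\Psi(s)=N^{-1}\ln\mathbb EL^s$ vanishes at $0$ and $1$, with slopes $-\Delta_N$ and $D_N$. Under both measures, $\ln L$ is a $\beta\sqrt N$-Lipschitz function of standard Gaussians; by symmetry we may fix $\sigma^*$. Tangent lines and Gaussian concentration give

$$
D_N(s-1)\le\Psi(s)\le-\Delta_Ns+\tfrac12\beta^2s^2,\qquad -\Delta_N(1-s)\le\Psi(1-s)\le-D_Ns+\tfrac12\beta^2s^2 .
$$

Optimizing in $s$ yields $(D_N+\Delta_N)^2\le2\beta^2\min(D_N,\Delta_N)$. This proves the first claim.

Now let $T>T_g$ and $\eta>0$. Let $L^\pm$ be the part of $L$ from configurations whose overlap with $\sigma^*$ satisfies $\pm Q\ge\eta$. Change the planting strength from $\beta$ to $\beta'=\beta\pm\gamma$, with $0<\gamma<\beta$ and $\beta'<1/T_g$, leaving the function $L$ unchanged. This raises $\ln L^\pm$ by at least $N\beta\gamma\eta$. By positivity of relative entropy, the mean of $\ln L$ is then at most $ND_N(\beta')=o(N)$. Hence

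$$
\tilde{\mathbb E}\ln L^\pm\le-N\beta\gamma\eta+o(N).
$$

By concentration, $\tilde{\mathbb E}[L^\pm/L]$ is exponentially small. By Bayes' rule it equals $\mathbb E[L\langle\mathbf 1\{\pm Q\ge\eta\}\rangle]$. Since $L=e^{o(N)}$ with high probability, $Q\to0$.

(b) Insert the first bound of (2) in (7) and let $r\to0$. This gives $T_g^2\ge d_Ad_B$. The choice $s=rT_g(d_A)/T_g(d_B)$ gives

$$
T_g(d_A,d_B)^2\le T_g(d_A)T_g(d_B), \tag{8}
$$

which proves the equality statement.

By (a), $T_g$ is symmetric, so suppose $d_B\le1/35$. Then $d_B\ln(2e/d_B)<0.15<(1-\ln2)/2$. By (2), some $r<1/d_A$ satisfies $\psi_{d_A}(r)\ge d_B\ln(2e/d_B)$. For this $r$ and all $s$ we get $\psi_{d_A}(r)+\psi_{d_B}(s)\ge d_Bs/2$. Hence $T_g^2\ge d_B/r>d_Ad_B$.

(c) Chernoff's bound for independent spins, conditioned on the particle numbers, gives

$$
\mathbb E\big[L^2\langle\mathbf 1\{(Q_A,Q_B)=x\}\rangle\big]\le \exp\big(N[\beta^2x_Ax_B-I_A(x_A)-I_B(x_B)]+o(N)\big).
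$$

Here the Cramér functions are positive away from $0$, and $I_\alpha(y)\sim y^2/(2d_\alpha^2)$ at $0$. Near $T_g$ we have $\beta^2d_Ad_B<1$. So there are $\delta,\gamma>0$ such that the bracket is at most $-\gamma|x|^2$ whenever $|x_Ax_B|\le\delta$.

We have $N^{-1}\ln L=-\Delta_N+o(1)$ in probability. By Markov's inequality, such overlaps carry vanishing weight unless $\gamma|x|^2\le2\Delta_N+o(1)$. Gaussian integration by parts then gives

$$
\partial_\beta\Delta_N=\beta\,\mathbb E\langle Q\rangle\le C\Delta_N+C\,\mathbb E\langle\mathbf 1\{|Q|>\delta\}\rangle+o(1).
$$

If the middle term vanished in the limit throughout an interval just below $T_g$, Gronwall's lemma would give $\Delta_N\to0$ there. This contradicts (a).

(d) Follow the curve $\beta\mu=-\kappa/2$ for $2\le\beta\le\beta_+=|K|+\sqrt{K^2-16}$. Along it $\kappa\le-8$, with equality at $\beta_+\ge8$.

The substitution $d_B\to1-d_B$ turns $F_0$ into a zero-field ferromagnetic pressure. Its maximizers are therefore $(1-\varepsilon,\varepsilon)$ and the reversed pair, where

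$$
\ln\frac{1-\varepsilon}\varepsilon=|\kappa|(\tfrac12-\varepsilon),\qquad0<\varepsilon<\tfrac12 .
$$

Since $8(\frac12-\frac1{35})>\ln34$, we have $\varepsilon<1/35$. Thus $T_g^2>d_Ad_B$ along the whole curve.

At $\beta=2$, (8) gives $T_g^2\le\sqrt\varepsilon<T^2$, so the $AQ$ solution is exact. At $\beta_+$ we have $\varepsilon>1/(1+e^4)>1/56$, whence $T^2\le1/64<d_Ad_B<T_g^2$. By continuity the $AQ$ solution first fails in between, at a point with $T=T_g$. ∎

The inequalities used in (d) are strict at the relevant points, so the conclusion persists on nearby curves. It applies to $K=-5$, one of the cases plotted in [1].

## III. Conclusions

Strong repulsion stabilizes densities at which the glass forms before the paramagnet becomes locally unstable. On a single lattice this produces a transition with an overlap jump and no latent heat. At small density it is followed by a 1RSB phase and then by a Gardner transition. On two sub-lattices the same effect occurs on the dilute sub-lattice and displaces the $AQ$-$AG$ line.

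Several questions remain. The one-step structure is proved for sufficiently small $d$, not for every $d<d_*$. The interval in the support is established only just below $T_G$. We have not located the first order lines or the boundary between the two glasses on two sub-lattices, and we have not treated couplings with nonzero mean.

## Appendix: The 1RSB solution

We prove Theorem 3. Put $\ell=\ln(2e/d)$, $\epsilon=d^{25/24}$ and $T_0=c\,d^{5/8}$. All estimates are for $d\to0$, uniformly in the other parameters.

### 1. Saddle point equations

Let $\nu=m\delta_0+(1-m)\delta_r$ with $0<m\le1$. Then

$$
\Phi(r,x)=\ln(1+e^{x-x_0}+e^{-x-x_0}),\qquad x_0=r/2-\lambda+\ln2 .
$$

Set $k=1/m$, $R=m^2r$, $a=mx_0$ and

$$
f_\pm(u)=e^{\pm u-a},\qquad f=(1+f_+^k+f_-^k)^{m},\qquad \mathcal Z=\mathbb Ef(B_R).
$$

For $\tau\le R$, the process $U_\tau=mX_{\tau/m^2}$ is Brownian motion reweighted by $f(B_R)/\mathcal Z$. The local occupation and magnetization at time $r$ are

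$$
p=f^{-k}(f_+^k+f_-^k),\qquad s=f^{-k}(f_+^k-f_-^k)=f'/f .
$$

Evaluating these functions at $B_R$, put

$$
q=\Gamma(r)=\frac{\mathbb E[fs^2]}{\mathcal Z},\qquad \mathcal S=\frac{\mathbb E[f\ln f]}{\mathcal Z}-\ln\mathcal Z=\frac{m^2}2\int_0^r\Gamma\,dt .
$$

The last equality is Girsanov's formula. Call $(m,r,\lambda)$ *stationary* if

$$
3\ell\le R\le5\ell,\qquad\mathbb E[fp]/\mathcal Z=d,\qquad\mathcal S=Rq/4, \tag{A1}
$$

and assign to it the temperature $T=\sqrt{q/r}$. Then $V(0)=V(r)=V'(r)=0$. By (4), the triple gives the minimizer if and only if $V\le0$.

Assume first only the first two conditions of (A1), and let $w=\mathbb E(f_++f_-)=2e^{R/2-a}$. Since $fp\le f_++f_-$, we have $w\ge d$. For $d\le w\le2d$,

$$
\frac{a^2}{2R}=\ell+\frac{(R/2-\ell)^2}{2R}+O(1)\ge\frac{25}{24}\ell-O(1).
$$

Let $\chi(u)=\min(1,e^{|u|-a})$, so that $\chi\le e^{(a/R)(|u|-a)}$. It follows that $\mathbb E\chi=O(\epsilon)$ and $\mathbb E[|B_R|\chi]=O(\ell\epsilon)$.

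We have $\max(1,f_+,f_-)\le f\le1+f_++f_-$, and also $f(1-p)\le1$ and $f(1-|s|)\le3$. Separating $|u|\le a$ from $|u|>a$ shows that:

- each of $f-1$, $fp$ and $fs^2$ equals $f_++f_-+O(\chi)$;
- $f\ln f=f_+\ln f_++f_-\ln f_-+O((\ell+|u|)\chi)$.

The density is thus $w+O(\epsilon)$. It increases with $\lambda$ by convexity, so the constraint does force $w\le2d$. As $\mathbb E[f_+\ln f_++f_-\ln f_-]=w(R-a)$, we obtain

$$
w,\ q,\ \mathcal Z-1=d+O(\epsilon),\qquad\mathcal S=d(R/2-\ell)+O(\ell\epsilon). \tag{A2}
$$

Every stationary triple therefore satisfies

$$
R=4\ell+o(1),\qquad a=3\ell-1+o(1),\qquad T\sim m\sqrt{d/(4\ell)}. \tag{A3}
$$

### 2. Small overlaps

We show that a stationary triple has $V''(0)<0$ and $V<0$ on $(0,t_1]$, where $t_1=3\ell/m^2$.

For $u\ge0$ we have $0\le f'\le2(f_+-f_-)$. For $u\ge1$ this follows from $f'\le f_+$. For $u\le1$ it follows from $f'\le kf_+^{k-1}(f_+-f_-)$ and $f_+\le1/e$.

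Let $g(\tau,u)=\mathbb Ef(u+B_{R-\tau})$. Heat flow preserves the order of odd functions on the half-line, so $|g_u|\le2we^{-\tau/2}|\sinh u|$. Also $g\ge1$ and $|g_u|\le g$. With $\tau=m^2t$ and any $0<\theta\le1$,

$$
\Gamma(t)=\mathcal Z^{-1}\mathbb E[g_u^2/g]\le\mathbb E|g_u|^{1+\theta}\le Cw^{1+\theta}e^{\theta(1+\theta)\tau/2}.
$$

At $\theta=1$, direct integration gives $\Gamma\le4w^2\sinh\tau$. For $0<\tau\le\ell/2$ this is less than half of $T^2t=q\tau/R$, which settles that range.

Taking $\theta$ small gives $\Gamma=o(d)$ for $\tau\le(2-\eta)\ell$, for each fixed $\eta>0$. Since $\Gamma\le q$ up to time $r$,

$$
m^2V\le d\big[(\tau-2\ell)_+-\tau^2/(8\ell)\big]+o(d\ell).
$$

This is negative for $\ell/2\le\tau\le3\ell$.

### 3. Large overlaps

Put $\Lambda=\beta^2\Gamma'$, so that $V''=T^2(\Lambda-1)$.

*Before time $r$.* The law of $U$ is at most $P_0+\frac w2(P_++P_-)$, where these are Brownian laws with drifts $0,\pm1$. Let $Y=\operatorname{sgn}(U_{3\ell})\mathbf 1\{|U_{3\ell}|>5\ell/2\}$. The martingale property gives $q-\Gamma(t_1)\le\mathbb E(s(U_R)-Y)^2$.

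Under $P_0$, the second moments of $s$ and $Y$ are $O(\mathbb E\chi)$ and $O(e^{-25\ell/24})$. Under $\frac w2P_\pm$, those of $s\mp1$ and $Y\mp1$ are $O(\mathbb E\chi)$ and $O(we^{-\ell/24})$. Hence $q-\Gamma(t_1)=O(\epsilon)$.

For $t\le t'\le r$, with moments conditioned on $X_t$,

$$
\Phi_2(t)=\mathbb E_t\Phi_2(t')+m\operatorname{Var}_t\Phi_1(t'). \tag{A4}
$$

The last term has $L^2$ norm at most $m\sqrt{q-\Gamma(t)}$, which is $o(T)$ for $t\ge t_1$. Therefore

$$
\sqrt{\Lambda(t)}\le\sqrt{\Lambda(t')}+o(1)\qquad(t_1\le t\le t'\le r). \tag{A5}
$$

*At time $r$.* The density of $X_r$ is $\rho(x)=(2\pi r)^{-1/2}e^{-x^2/2r+m\Phi(r,x)}/\mathcal Z$. By (A3), its value $\rho_0=\rho(x_0)$ satisfies

$$
\rho_0\sim\frac{2^m\,m\,e^{-9\ell/8+3/4}}{\sqrt{8\pi\ell}},\qquad\text{hence}\qquad\beta^2\rho_0\sim3\cdot2^m\,\frac{T_0}T. \tag{A6}
$$

We have $x_0/r\sim3m/4$. So for $y\ge-x_0$,

$$
e^{-2m|y|-y^2/2r}\le\rho(x_0+y)/\rho_0\le e^{0.8m|y|},\qquad\Phi_2(r,x_0+y)\le5e^{-|y|}.
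$$

In particular $d-q=\mathbb E\Phi_2(r)\le C\rho_0$.

At all times $\Phi_2\le1$ and $|\Phi_3|,|\Phi_4|\le C\Phi_2$. For $t\ge r$ these derivatives are cumulants of a spin bounded by one. For $t<r$, differentiate $m^{-1}\ln\mathbb Ee^{m\Phi(r,x+B_{r-t})}$. Each resulting cumulant is bounded by a multiple of the right side of (A4) with $t'=r$.

Now suppose $m\to0$, which holds whenever $T/T_0$ is bounded. By dominated convergence, the averages below at time $r$ are asymptotic to $2\rho_0$ times the corresponding integrals for $\ln(1+e^y)$. The substitution $y\mapsto e^y/(1+e^y)$ makes those integrals polynomial:

| Integrand | $\Phi_2^2$ | $\Phi_3^2$ | $\Phi_2^3$ | $\Phi_4^2$ | $\Phi_2\Phi_3^2$ | $\Phi_2^4$ |
|---|---|---|---|---|---|---|
| Integral | $1/6$ | $1/30$ | $1/30$ | $1/42$ | $1/210$ | $1/140$ |

Thus

$$
\Lambda(r)\sim T_0/T\qquad(m\to0). \tag{A7}
$$

*After time $r$.* The process $\Phi_2(t,X_t)$ is a supermartingale, so

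$$
\Lambda(t)\le\beta^2(d-q)\le CT_0/T\qquad(t\ge r). \tag{A8}
$$

When $m\to0$ we need a sharper bound. The drift is increasing in $x$, so the flow $x\mapsto X_t^x$ started at time $r$ has derivative at least one. Hence, uniformly in $t\ge r$,

$$
\int\mathbb E\,\Phi_2(t,X_t^x)^2dx\le\int\Phi_2(t,x)^2dx=\tfrac13+o(1).
$$

Within a fixed distance $M$ of $\pm x_0$ we have $\rho\sim\rho_0$. The remaining starting points contribute at most $C\rho_0e^{-M/2}$ to $\Gamma'(t)$, by the supermartingale bound. Letting $M\to\infty$,

$$
\Lambda(t)\le(1+o(1))\,T_0/T\qquad(t\ge r,\ m\to0). \tag{A9}
$$

Finally, on any interval where $\zeta$ is constant, Itô's formula gives

$$
\Gamma''=\mathbb E[\Phi_3^2-2\zeta\Phi_2^3],\qquad\Gamma'''=\mathbb E[\Phi_4^2-12\zeta\Phi_2\Phi_3^2+6\zeta^2\Phi_2^4]. \tag{A10}
$$

**Lemma.** *For small $d$, every stationary triple with $\Lambda(r)\le1$ has $V<0$ except at $0$ and $r$.*

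*Proof.* Otherwise take counterexamples with $d\to0$ and $T_0/T\to\theta$. By (A7), $\theta\le1$. By (A5), (A8) and (A9), $\Lambda\le\theta+o(1)$ on $[t_1,\infty)$. If $\theta<1$, then $V$ is strictly concave there, with maximum $V(r)=0$.

Let $\theta=1$. By (A6), (A10) and the table, $\Lambda'(r-)\to1/5$ and $\Lambda'(r+)\to-1/5$. Also $|\Lambda''|\le C\Lambda$ on either side of $r$. So for some fixed $\eta>0$,

$$
\Lambda(t)\le1-|t-r|/10\qquad(|t-r|\le\eta).
$$

By (A5), $\Lambda<1$ on all of $[t_1,r)$, so $V<0$ there.

On $(r,r+\eta]$ we have $V'<0$. Beyond that, $\beta^2V'(t)\le-\eta^2/20+o(1)(t-r)$. This is negative up to $t=\beta^2d$, because $\beta^2d-r=\beta^2(d-q)=O(1)$. For larger $t$, $V'<0$ always holds.

In both cases, subsection 2 covers $(0,t_1]$, and we have a contradiction. ∎

### 4. The two transitions

At $m=1$, (A2) shows that $\mathcal S-Rq/4$ changes sign on $[3\ell,5\ell]$. So a stationary triple exists, and it has $\Lambda(r)=o(1)$ by (A8). The Lemma gives $V\le0$ with $V(r)=0$, so its temperature is $T_g$. Then (A3) gives the asymptotics of $T_g$.

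Let $I$ be the set of temperatures at which a stationary triple gives the minimizer. It is closed in $(0,T_g]$. On $I$ we have $\Lambda(r)\le1$, since $r$ maximizes $V$. Hence $T\ge(1-o(1))T_0$ on $I$, by (A7). Let $[T_G,T_g]$ be the component of $I$ containing $T_g$.

Suppose $T\in I$ and $\Lambda(r)<1$. By the Lemma, $V$ has exactly two global maxima, both nondegenerate. At slightly lower temperatures, continuity in $C^2$ confines the support to $0$ and one point near $r$. Both carry mass, because $\nu$ varies continuously and differs from $\delta_0$. The new triple satisfies (A1), since by (A3) $R$ was not near the ends of its range. So these temperatures lie in $I$.

It follows that $T_G<T_g$ and that $\Lambda(r)=1$ at $T_G$. By (A7) and (A8), $T_G\sim T_0$. Together with (A3), this proves (a) and (c).

For (b), consider the stationary triples with $\Lambda(r)\le1$ and $T\ge T_G/2$. They form a compact set defined by finitely many analytic equations and inequalities. Such a set has finitely many connected components [16]. By the Lemma, its image under $T=\sqrt{q/r}$ is $I\cap[T_G/2,T_g]$. Hence an interval immediately below $T_G$ is disjoint from $I$.

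At $T_G$ the only maxima of $V$ are $0$ and $r$, and $V''(0)<0$. Just below $T_G$ the support therefore consists of $0$ and a subset of a small neighborhood of $r$. That subset has at least two points, since $T\notin I$.

It remains to exclude a gap $(b_1,b_2)$ in this subset. We do so through the sign of derivatives of $\Gamma$, in the spirit of [6,9]. At $t=r$ and $T=T_G$, the table evaluates the second expression in (A10) as

$$
2\rho_0\left[\frac{(3\zeta-2)^2+1}{210}+o(1)\right]>0,
$$

uniformly for $\zeta\in[0,1]$. By continuity, $V''''=\Gamma'''>0$ in any such gap.

Both ends of the gap maximize $V$. So $V'$ vanishes at $b_1$, at $b_2$ and at some intermediate point $b$. The interpolation remainder formula gives

$$
V'(t)=\tfrac16(t-b_1)(t-b)(t-b_2)\,V''''(\xi)>0\qquad(b_1<t<b),
$$

with $\xi\in(b_1,b_2)$. This contradicts the maximality of $b_1$, and proves (b).

The localization of the support, the presence of two distinct points near $r$, and the positivity of $\Gamma'''$ all persist under small changes of $d$. So (b) holds on an open subset of the $(T,d)$ plane. ∎
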